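\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gr}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Interior nodal lines without symmetry]{Sign changing solutions of Lane Emden problems with interior nodal lines in domains without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2$ be a bounded domain, regular for the Dirichlet problem. For every $k\ge2$ and all large $p$ we find a solution of
$$-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega$$
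with exactly $k$ nodal domains, separated by $k-1$ nested closed curves which do not touch $\partial\Omega$. No assumption is made on the symmetry or the topology of $\Omega$. The solution has Morse index $4k^2-k-2$, and for simply connected domains the threshold on $p$ depends only on $k$. Solutions of the same shape concentrate at every nondegenerate critical point of the Robin function, as conjectured by Pistoia and Ricciardi.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Lane Emden problem
\begin{equation}\label{E}\tag{$\mathcal E_p$}
\begin{cases}-\Delta u=|u|^{p-1}u&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{cases}
\end{equation}
where $p>1$ and $\Omega\subset\R^2$ is a bounded domain. We always assume that $\Omega$ is \emph{regular}, that is, every boundary point is regular for the Dirichlet problem. All Lipschitz domains and all simply connected domains are regular. The solutions of \eqref{E} are the critical points in $H^1_0(\Omega)$ of
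$$E_p(u)=\frac12\int_\Omega|\nabla u|^2-\frac1{p+1}\int_\Omega|u|^{p+1},$$
and $m(u)$ denotes their Morse index.

The question is whether \eqref{E} has a sign changing solution whose nodal line stays away from the boundary. In a disc the radial solutions have this property. De Marchis, Ianni and Pacella \cite{DIP} obtained such a solution, with two nodal domains and for large $p$, when $\Omega$ is smooth, simply connected and invariant under a finite orthogonal group whose nonzero orbits have at least four points. Under further symmetry its asymptotic behavior was studied in \cite{DIP2} and recently in \cite{WWWZ}. Perturbations of an annulus are treated in \cite{AGG}.

The strongest existence result known to us is due to Pistoia and Ricciardi \cite{PR}. For smooth domains with $0\in\Omega=-\Omega$ and large $p$, they construct towers of bubbles with any number of nodal regions. In \cite[Remark 1.2]{PR} they conjecture that the construction can be done at any nondegenerate critical point of the Robin function. In dimension at least three, towers in general domains were found in \cite{MP} for almost critical exponents.

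We show that neither symmetry nor nondegeneracy is needed for existence. Write the Green function of $\Omega$ as
$$\Gr_\Omega(x,y)=\frac1{2\pi}\big(h(x,y)-\log|x-y|\big),$$
and let $R(\xi)=e^{h(\xi,\xi)}$ be the harmonic radius \cite{BF}. Up to a constant factor, $\log R$ is the Robin function. Define the numbers $a_j$ by $a_0=1$ and
\begin{equation}\label{aj}
\log(a_{j+1}-1)-\frac1{a_{j+1}-1}=\log(a_j+1)+\frac1{a_j+1}.
\end{equation}
We say that $u$ has \emph{$k$ nested nodal domains around $\xi$} if its nodal set is the union of $k-1$ disjoint $C^1$ Jordan curves in $\Omega$, each enclosing $\xi$ and enclosing only points of $\Omega$, and $u$ changes sign across each of them. Then $u$ has exactly $k$ nodal domains, and its nodal line meets neither $\partial\Omega$ nor $\xi$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a bounded regular domain and let $k\geq2$. There is $p_0$ such that for every $p\ge p_0$ problem \eqref{E} has a solution $u_p$ with $k$ nested nodal domains around a point $\xi_p$. Moreover:
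\begin{itemize}
\item[(i)] $m(u_p)=4k^2-k-2$;
\item[(ii)] as $p\to\infty$, $R(\xi_p)\to\max_\Omega R$, the diameter of the nodal set tends to $0$, and
$$pE_p(u_p)\to\pi(a_{k-1}+1)^2e^{2/(a_{k-1}+1)};$$
\item[(iii)] if $\Omega$ is simply connected, $p_0$ can be chosen depending only on $k$.
\end{itemize}
\end{theorem}

In particular there is an absolute constant $p_0$ such that, for $p\geq p_0$, every bounded simply connected domain carries a solution with two nodal domains, an interior nodal line and Morse index $12$. For $k=2$ the limit in (ii) is about $4.86\cdot4\pi e$.

The concentration point can also be prescribed. Part (a) of the next result proves the conjecture of \cite{PR}. Part (b) shows that the symmetric solutions of \cite{DIP,PR} are also obtained by our construction, in the sense that it yields solutions with the same symmetry and nodal structure.

\begin{theorem}\label{second}
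Let $\Omega$ and $k$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] Let $\xi_0$ be a nondegenerate critical point of $R$, and let $\iota$ be the number of positive eigenvalues of $D^2R(\xi_0)$. For large $p$ there is a nondegenerate solution $u_p$ of \eqref{E} with $k$ nested nodal domains around points $\xi_p\to\xi_0$. Its nodal set shrinks to $\xi_0$, and $m(u_p)=4k^2-k-2+\iota$.
\item[(b)] Let $0\in\Omega$ and let $\Omega$ be invariant under a group $G\subset O(2)$ containing a nontrivial rotation. For large $p$ there is a $G$-symmetric solution with $k$ nested nodal domains around $0$.
\end{itemize}
\end{theorem}

Theorem \ref{main} does not extend to all $p>1$.

\begin{theorem}\label{third}
Let $\Omega=(0,l_1)\times(0,l_2)$ with $l_1^2/l_2^2$ irrational, and let $m\in\mathbb N$. There is $p_1>1$ such that, for $1<p<p_1$, the nodal line of every sign changing solution of \eqref{E} with Morse index at most $m$ touches $\partial\Omega$.
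\end{theorem}

\begin{remark}
We do not know whether Theorem \ref{third} holds without a bound on the Morse index. Thus existence for $p$ close to $1$, with unrestricted index, is not settled here. Also, our constant $p_0$ is not explicit.
\end{remark}

The proofs use a variational Lyapunov--Schmidt reduction, a scheme applied to \eqref{E} by Esposito, Musso and Pistoia \cite{EMP1,EMP2}. In those papers and in \cite{PR} the approximate solution is built from Liouville bubbles, and the error is a negative power of $p$. We use instead the exact radial solution in the disc of center $\xi$ and radius $R(\xi)$. Its nonlinear term is concentrated in an exponentially small disc, where the Green functions of $\Omega$ and of the disc of radius $R(\xi)$ are exponentially close. So the error is $O(e^{-cp})$, and any polynomial bound on the inverse of the linearized operator is enough. The same comparison of Green functions transfers this bound from the disc to $\Omega$.

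Section \ref{sec2} contains the estimates for the radial solution. In Section \ref{sec3} we solve a constrained problem and reduce \eqref{E} to finding critical points of a function of $\xi$. The three theorems are proved in Section \ref{sec4}.

\section{Estimates for the radial solution}\label{sec2}

We fix $k\ge2$ and put
$$\ep=\frac1{p-1},\qquad f(s)=|s|^{p-1}s,\qquad m_k=4k^2-k-2.$$
The disc of radius $r$ centered at $0$ is $B_r$, and $B=B_1$. We write $\Gr_\Omega$ also for the Green operator. Except in the proof of Theorem \ref{third}, $p$ is large. In this section the positive constants $c,C$ depend only on $k$; they may change from line to line.

Much of this section is known. The asymptotics of the radial solutions are due to \cite{GGP} for $k=2$ and to \cite{IS} in general, where $2a_j$ is called $\theta_j$. Bounds such as those of Lemma \ref{lemaj} are in \cite{IS,PR}. The Morse index of the radial solutions was computed in \cite{DIP3,ADI}. We give proofs because we need uniform tail estimates and a quantitative spectral gap.

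\begin{lemma}\label{lemaj}
For every $j\ge1$ one has $4j+1<a_j<4j+2$.
\end{lemma}

\begin{proof}
For $j\geq0$ put $b=a_j+1$, $x=a_{j+1}-1$ and $d_j=x-b$. By \eqref{aj}, $\int_b^x\frac{dt}t=\frac1b+\frac1x$. Hence $d_j>0$, the $a_j$ increase, and $b\ge2$. Comparing the integral with the trapezoid and midpoint rules gives
$$2<d_j<\frac{(x+b)^2}{2xb}=2+\frac{d_j}2\Big(\frac1b-\frac1x\Big).$$
So $d_j<8/3$, and
$$0<d_j-2<\frac43\Big(\frac1{a_j+1}-\frac1{a_{j+1}+1}\Big).$$
The right hand sides have sum at most $2/3$, and $a_{j+1}-a_j=4+(d_j-2)$.
\end{proof}

\begin{proposition}\label{radial}
There is a radial solution $U=U_p$ of \eqref{E} in $B$, positive near $\partial B$, such that $w(t)=U(e^t)$ has exactly $k$ zeros $z_1<\dots<z_k=0$ and the following holds. Put $z_0=-\infty$, $I_j=(z_j,z_{j+1})$ and
$$q(t)=(p-1)e^{2t}|w(t)|^{p-1}.$$
There are points $t_j\in I_j$, $0\le j\le k-1$, such that as $p\to\infty$:
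\begin{itemize}
\item[(i)] $q(t_j+s)\to2a_j^2\sech^2(a_js)$ locally uniformly in $s$, and $q(t)\le Ce^{-|t-t_j|}$ in $I_j$;
\item[(ii)] $\ep(z_{j+1}-t_j)\to\frac1{2a_j+2}$ and, if $j\ge1$, $\ep(t_j-z_j)\to\frac1{2a_j-2}$;
\item[(iii)] $|w|\le C$, the functions $|w(t_j+s)|$ converge locally uniformly to positive constants, and the numbers $p|w'(z_{j+1})|$ have positive finite limits;
\item[(iv)] $pE_p(U)\to\pi(a_{k-1}+1)^2e^{2/(a_{k-1}+1)}$.
\end{itemize}
\end{proposition}

The proof is given at the end of the section. We first draw some consequences. We have $w''=-\ep qw$ and $w'(-\infty)=0$. So $|w|$ is concave in each $I_j$, and $w''$ is exponentially small within distance $2$ of the zeros. Therefore
\begin{equation}\label{wup}
|w'(t)|\le\frac Cp\min\{1,e^{t-t_0}\},
\end{equation}
\begin{equation}\label{wlow}
|w'(t)|\ge\frac cp\ \text{ if }\min_{j\ge1}|t-z_j|\le2,\qquad |w(t)|\ge\frac cp\ \text{ if }\min_{j\ge1}|t-z_j|\ge1 .
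\end{equation}
Setting $V=f'(U)=p|U|^{p-1}$, we also get
\begin{equation}\label{mass}
\int_BV\le C,\qquad\int_B\big(|U|^p+|U|^{p+1}\big)\le\frac Cp .
\end{equation}

\begin{proposition}[Spectral gap]\label{gap}
Let $\kappa_1\ge\kappa_2\ge\dots$ be the eigenvalues of $V^{1/2}\Gr_BV^{1/2}$ on $L^2(B)$, repeated according to multiplicity. Then
$$\kappa_{m_k}\ge1+cp^{-k},\qquad\kappa_{m_k+3}\le1-cp^{-k}.$$
\end{proposition}

\begin{proof}
Put $Q=p\ep q=pe^{2t}|w|^{p-1}$ and decompose in Fourier modes.

\emph{STEP 1: nonradial modes.} On the mode $\cos n\theta$, and likewise on $\sin n\theta$, $n\ge1$, the operator is unitarily equivalent to the integral operator on $L^2(-\infty,0)$ with kernel
$$Q(t)^{1/2}\,\frac{e^{-n|t-s|}-e^{n(t+s)}}{2n}\,Q(s)^{1/2}.$$
Its norm is at most $\|Q\|_1/(2n)$, which is less than $1/2$ for $n\geq C$. Fix one of the remaining $n$. Split $L^2(-\infty,0)=\bigoplus_jL^2(I_j)$ and translate $I_j$ by $-t_j$. By Proposition \ref{radial}(i),(ii) and dominated convergence, the operator converges in Hilbert--Schmidt norm to the direct sum over $j$ of the operators on $L^2(\R)$ with kernels
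$$\frac{a_j^2}{n}\sech(a_jt)\,e^{-n|t-s|}\sech(a_js).$$
The eigenvalues of the $j$-th operator are the numbers $1/\mu$ for which
$$-\psi''+n^2\psi=2\mu a_j^2\sech^2(a_js)\,\psi$$
has a nontrivial solution in $H^1(\R)$. Let $\nu=n/a_j$. The functions $\sech^\nu(a_js)$ and $\sech^\nu(a_js)\tanh(a_js)$ are solutions with no zero and one zero respectively. Hence the first two eigenvalues are
$$\mu_1=\tfrac12\nu(\nu+1),\qquad\mu_2=\tfrac12(\nu+1)(\nu+2)>1 .$$
By Lemma \ref{lemaj}, $\mu_1=1$ only if $j=0$ and $n=1$. Moreover $\mu_1<1$ exactly when $j\ge1$ and $n\le4j+1$. So the nonradial modes give $2\sum_{j=1}^{k-1}(4j+1)=m_k-k$ eigenvalues larger than $1+c$ and two eigenvalues tending to $1$. All their other eigenvalues are smaller than $1-c$.

\emph{STEP 2: the radial mode.} Here the eigenvalues are the numbers $1/\mu$ for which
\begin{equation}\label{radeig}
\psi''+\mu Q\psi=0,\qquad\psi(0)=0,\quad\psi'(0)=1
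\end{equation}
has a bounded solution on $(-\infty,0]$; in that case $\psi'(-\infty)=0$.

The function $\zeta=w'+2\ep w$ is bounded and satisfies $\zeta''+Q\zeta=0$ and $\zeta'(-\infty)=0$. It does not vanish at the points $z_j$. In $I_j$ the quotient $\zeta/w$ decreases strictly from $+\infty$ (from $2\ep$ if $j=0$) to $-\infty$. So $\zeta$ has exactly $k$ zeros, and by Sturm's oscillation theorem exactly $k$ eigenvalues $\mu$ are smaller than $1$.

Let $\mu\le2$ be an eigenvalue. In $I_j$ put $N_j=|\psi-(t-t_j)\psi'|+|\psi'|$. Then
$$|\psi|\le(1+|t-t_j|)N_j,\qquad|N_j'|\le2Q\,(1+|t-t_j|)^2N_j .$$
By Proposition \ref{radial}(i), $N_j$ varies at most by a bounded factor in $I_j$. By (ii), $N_{k-1}(0)\le Cp$ and $N_{j-1}(z_j)\le CpN_j(z_j)$. Hence $N_j\le Cp^k$ for all $j$, and $\int Q|\psi|\le Cp^k$. Multiplying \eqref{radeig} by $\zeta$ and integrating, we find
$$\zeta(0)=(1-\mu)\int_{-\infty}^0Q\psi\zeta .$$
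Since $|\zeta|\le C/p$ and $|\zeta(0)|\ge c/p$, this gives $|1-\mu|\ge cp^{-k}$.

Altogether, at least $m_k$ eigenvalues are $\geq1+cp^{-k}$, and at most $m_k+2$ exceed $1-cp^{-k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{radial}]
Let $\hat U$ be the radial solution of $-\Delta\hat U=f(\hat U)$ in $\R^2$ with $\hat U(0)=1$, and let $\hat w(t)=\hat U(e^t)$. Its zeros are simple. In the first two steps the letters $z_j,I_j,q,t_j$ refer to $\hat w$.

Suppose that $z_j$ has been found, and let $I_j$ be the maximal interval to its right in which $\hat w\ne0$. Put $\ell_0\equiv1$, and $\ell_j(t)=|\hat w'(z_j)|(t-z_j)$ for $j\ge1$. Define $T_j>z_j$, $M_j$ and $b_j$ by
\begin{equation}\label{Tj}
M_j=\ell_j(T_j),\qquad(p-1)e^{2T_j}M_j^{p-1}=1,\qquad b_j=\frac{\ell_j'}{\ep M_j}.
\end{equation}
Thus $b_0=0$, and $1/b_j=\ep(T_j-z_j)$ for $j\ge1$. We prove by induction that $b_j\to2a_j-2$.

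\emph{STEP 1: one nodal interval.} Assume $b_j\to2a_j-2$, and drop the index from $a,b,T,M$. In $I_j$ write $|\hat w(T+s)|=M(1+\ep y(s))$. Then
$$y''=-e^{2s}(1+\ep y)^p=-(1+\ep y)\,q(T+s),$$
and $y\le bs$ by concavity. For $s\le0$ we have $1+\ep y\le1$, so integration from the left endpoint gives
$$0\le b-y'\le\tfrac12e^{2s},\qquad0\le bs-y\le\tfrac14e^{2s}.$$
In particular $T\in I_j$: for $s\le 0$ we have $y'>0$ if $j\ge1$, and $1+\ep y\ge1-\ep/4$ if $j=0$.

By these bounds and continuous dependence, $y\to y_\infty$ in $C^2_{loc}(\R)$. Here $y_\infty''=-e^{2s+y_\infty}$, and $y_\infty-(2a-2)s$ tends to $0$, with its derivative, as $s\to-\infty$. Explicitly,
$$e^{2s+y_\infty(s)}=2a^2\sech^2\big(a(s-s_*)\big),\qquad e^{2as_*}=8a^2 .$$
With $t_j=T+s_*$ this gives the convergence in (i). The function $\log q$ is concave in $I_j$, and its limit has slopes $\pm2a$ at $\mp\infty$, with $2a\ge2$. The bound in (i) follows.

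Since $0<1+\ep y\le1+|s|$, we get $|y''|\le C(1+|s|)e^{-|s|}$. Also $y_\infty'(+\infty)=-(2a+2)$. So for each fixed $S>0$,
$$y'(s)=-(2a+2)+o(1)+O\big((1+S)e^{-S}\big)\qquad\text{for }s\ge S,\ T+s\in I_j,$$
while $\ep y(S)\to0$. Thus $I_j$ has a finite right endpoint $z_{j+1}$. Letting $p\to\infty$ and then $S\to\infty$, we obtain
\begin{equation}\label{exit}
\ep(z_{j+1}-T_j)\to\frac1{2a_j+2},\qquad|\hat w'(z_{j+1})|=\ep M_j\big(2a_j+2+o(1)\big).
\end{equation}

\emph{STEP 2: the recursion.} Put $x=b_{j+1}/2$. By \eqref{Tj} and \eqref{exit},
$$\frac{a_j+1+o(1)}x=\frac{M_{j+1}}{M_j}=e^{-2\ep(T_{j+1}-T_j)}=\exp\Big(-\frac1x-\frac1{a_j+1}+o(1)\Big).$$
The function $\log x-1/x$ is a homeomorphism of $(0,\infty)$ onto $\R$. So \eqref{aj} gives $x\to a_{j+1}-1$, which completes the induction and proves (ii).

\emph{STEP 3: normalization.} Since $\ep T_0\to0$, all the numbers $\ep T_j$ and $\ep z_{j+1}$ converge. By \eqref{Tj} each $M_j$ has a positive finite limit. Set $w(t)=\pm e^{2\ep z_k}\hat w(t+z_k)$. This function solves the same equation, and $q$ is only translated. So (i) and (ii) hold for $w$. Property (iii) follows from Step 1, from \eqref{exit} and from $|\hat w|\le\ell_j$ in $I_j$.

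Finally, let $a=a_{k-1}$. By \eqref{Tj} and \eqref{exit}, $e^{2\ep z_k}M_{k-1}\to e^{1/(a+1)}$, and hence $p|w'(0)|\to(2a+2)e^{1/(a+1)}$. The Pohozaev identity $\frac2{p+1}\int_B|U|^{p+1}=\pi w'(0)^2$ gives $E_p(U)=\frac\pi4(p-1)w'(0)^2$, and (iv) follows.
\end{proof}

\section{A preliminary result on a constrained problem}\label{sec3}

Fix $\sigma\in(0,1)$. We call a bounded regular domain $\Omega$ \emph{normalized} if
$$B_\sigma\subset\Omega,\qquad R(0)=1,\qquad\lambda_1(\Omega)\ge\sigma,$$
where $\lambda_1$ is the first Dirichlet eigenvalue. Up to Proposition \ref{constr} the domain is normalized. The constants $c,C$ and the threshold on $p$ now depend only on $k$ and $\sigma$. Powers of $p$ are absorbed in $e^{-cp}$ by decreasing $c$. We write $H=H^1_0(\Omega)$, with norm $\|\varphi\|=\|\nabla\varphi\|_2$ and scalar product $\langle\cdot,\cdot\rangle$.

Put $\delta=e^{t_0}$ and $\rho=e^{-c_0p}$. By Proposition \ref{radial}(ii) and \eqref{wup}, we can fix $c_0>0$ so small that
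\begin{equation}\label{rho}
\log\rho\ge t_{k-1}/2\qquad\text{and}\qquad|U|\le1/4\ \text{ in }B\setminus B_\rho .
\end{equation}
In particular $\delta\le\rho^2$.

\begin{lemma}\label{green}
One has
\begin{itemize}
\item[(i)] $\|\varphi\|_s\le S\sqrt s\,\|\varphi\|$ for $\varphi\in H$ and $s\ge2$, with $S=S(\sigma)$;
\item[(ii)] $\|\Gr_\Omega(x,\cdot)\|_{p+1}\le Cp$ for $x\in\Omega$;
\item[(iii)] $|\Gr_\Omega-\Gr_B|\le C\rho$ in $B_\rho\times B_\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The Hausdorff--Young and H\"older inequalities give $\|\varphi\|_s\le C\sqrt s\,\|\varphi\|_{H^1(\R^2)}$, and $\lambda_1(\Omega)\ge\sigma$.

(ii) The function $\min\{\Gr_\Omega(x,\cdot),\tau\}$ belongs to $H$ and has norm $\sqrt\tau$. By (i), the measure of $\{\Gr_\Omega(x,\cdot)>\tau\}$ is at most $(S^2s/\tau)^{s/2}$ for all $s\ge2$. Let $n=p+1$ and $T=4S^2n$. Taking $s=2$ for $\tau\le T$ and $s=4n$ for $\tau>T$, we get
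$$\int_\Omega\Gr_\Omega(x,y)^n\,dy\le2S^2n\int_0^T\tau^{n-2}d\tau+nT^{2n}\int_T^\infty\tau^{-n-1}d\tau\le2T^n .$$

(iii) For $|y|\le\sigma/2$ the function $h(\cdot,y)-\log(\sigma/2)$ is harmonic and nonnegative in $\Omega$. We apply the Harnack and gradient estimates in $B_\sigma$. For $y=0$, since $h(0,0)=0$, they give $|h(x,0)|\le C|x|$ in $B_{\sigma/2}$. By symmetry $|h(0,y)|\le C|y|$, and a second application gives $|h(x,y)|\le C(|x|+|y|)$ for $x,y\in B_{\sigma/2}$. The same bound holds for the domain $B$.
\end{proof}

By (iii), every $g\in L^\infty(B)$ satisfies
\begin{equation}\label{compare}
\big|\Gr_\Omega(g\chi_{B_\rho})-\Gr_Bg\big|\le C\rho\|g\|_1+\|g\|_{L^\infty(B\setminus B_\rho)}\qquad\text{in }\overline{B_\rho}.
\end{equation}
Let $\bar U=U\chi_{B_\rho}$ and $\bar V=f'(\bar U)=V\chi_{B_\rho}$. We define the approximate solution $W\in H$ and the self-adjoint operator $L$ on $H$ by
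$$W=\Gr_\Omega f(\bar U),\qquad L\varphi=\varphi-\Gr_\Omega(\bar V\varphi).$$
From \eqref{mass}, \eqref{rho}, \eqref{compare} and the maximum principle we obtain
\begin{equation}\label{WU}
|W-U|\le e^{-cp}\ \text{ in }\overline{B_\rho},\qquad|W|\le1/3\ \text{ in }\Omega\setminus B_\rho .
\end{equation}

\begin{lemma}\label{nonlin}
One has $E_p(W)=E_p(U)+O(e^{-cp})$. If $v\in H$ and $r=\|v-W\|\le p^{-2}$, then $\|v\|\le C$, $\|v\|_{p+1}\le1+1/p$, and
\begin{align}
\|f(v)-f(\bar U)\|_{\frac{p+1}p}&\le Cp^{3/2}r+e^{-cp},\label{n1}\\
\|\nabla E_p(v)\|&\le Cp^2r+e^{-cp},\label{n2}\\
\|E_p''(v)-L\|&\le Cp^{7/2}r+e^{-cp}.\label{n3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{WU},
$$\|W\|^2=\int f(\bar U)W=\int_B|U|^{p+1}+O(e^{-cp})\le\frac Cp,$$
and therefore
\begin{equation}\label{tail}
\int_{\Omega\setminus B_\rho}|W|^{p+1}\le3^{1-p}\|W\|_2^2\le e^{-cp}.
\end{equation}
Suppose $\|a\|_{p+1}\le1$ and $\|a-b\|_{p+1}\le1/p$. The mean value theorem, H\"older's inequality and $(1+1/p)^p\le e$ give
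$$\|f(a)-f(b)\|_{\frac{p+1}p}\le ep\|a-b\|_{p+1},\qquad\|f'(a)-f'(b)\|_{\frac{p+1}{p-1}}\le ep^2\|a-b\|_{p+1},$$
and similarly $\big|\int|a|^{p+1}-\int|b|^{p+1}\big|\le e(p+1)\|a-b\|_{p+1}$.

First take $a=\bar U$ and $b=W\chi_{B_\rho}$. With \eqref{tail} this gives $\int|W|^{p+1}=\int_B|U|^{p+1}+O(e^{-cp})\le1$, and hence the value of $E_p(W)$. It also shows that $f(W)-f(\bar U)$ and $f'(W)-\bar V$ are $O(e^{-cp})$ in the norms above.

Next take $a=W$ and $b=v$. Lemma \ref{green}(i) gives $\|v-W\|_{p+1}\le C\sqrt p\,r\le1/p$. We obtain \eqref{n1} and
$$\|f'(v)-\bar V\|_{\frac{p+1}{p-1}}\le Cp^{5/2}r+e^{-cp}.$$
Finally,
\begin{align*}
\langle\nabla E_p(v),\varphi\rangle&=\langle v-W,\varphi\rangle-\int\big(f(v)-f(\bar U)\big)\varphi,\\
\langle(E_p''(v)-L)\varphi,\psi\rangle&=\int\big(\bar V-f'(v)\big)\varphi\psi .
\end{align*}
So \eqref{n2} and \eqref{n3} follow from H\"older's inequality and Lemma \ref{green}(i).
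\end{proof}

We now introduce a constraint which fixes the center of the solution. Choose a radial function $0\le\eta\in C^\infty_c(B)$, positive in $\overline{B_{1/2}}$, with $\int\eta=1$. For $d\in[\sigma\delta,\delta/\sigma]$ put $\eta_d(x)=d^{-2}\eta(x/d)$ and
$$A\varphi=d\,\nabla(\eta_d*\varphi)(0)\in\R^2,\qquad D\varphi=d^2D^2(\eta_d*\varphi)(0),\qquad X=\ker A\subset H .$$
Both $|A\varphi|$ and $|D\varphi|$ are bounded by $C\|\varphi\|$, and also by $C\sup_{B_d}|\varphi|$. Since $U$ is radial,
\begin{equation}\label{beta}
AU=0,\qquad DU=-\beta\Id,\qquad\beta=\frac{d^2}2\int\eta_df(U),\qquad|\beta|\ge\frac cp .
\end{equation}
For the last bound, note that $U$ has one sign in $B_d$. Moreover $|x|^2|U|^p=\ep q|w|\ge c/p$ for $d/4\le|x|\le d/2$, by Proposition \ref{radial}(i),(iii).

\begin{lemma}\label{linear}
The map $A:H\to\R^2$ has a right inverse of norm at most $C$. There is $c_1>0$ with the following property. If $\tilde L$ is self-adjoint on $H$ and $\|\tilde L-L\|\le c_1p^{-k}$, then the form $\langle\tilde L\cdot,\cdot\rangle$ has index $m_k$ on $X$, and the operator it defines on $X$ has an inverse of norm at most $Cp^k$.
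\end{lemma}

\begin{proof}
\emph{STEP 1: comparison with the disc.} The nonzero eigenvalues of the compact operator $\Id-L$ are those of $\bar V^{1/2}\Gr_\Omega\bar V^{1/2}$ on $L^2(B_\rho)$. By Lemma \ref{green}(iii) and \eqref{mass}, the latter operator differs from $\bar V^{1/2}\Gr_B\bar V^{1/2}$ by at most $C\rho$ in norm. On $H^1_0(B)$ the forms $\int\bar V\varphi^2$ and $\int V\varphi^2$ differ by at most $Cp4^{-p}\|\nabla\varphi\|_2^2$. By the min-max principle, the ordered eigenvalues of $\Id-L$ are therefore $\kappa_i+O(e^{-cp})$. By Proposition \ref{gap} there is $\gamma=cp^{-k}$ such that at least $m_k$ eigenvalues of $L$ are $\le-\gamma$, and at most $m_k+2$ are $<\gamma$.

\emph{STEP 2: the approximate kernel.} For $i=1,2$ put
$$Z_i=p\delta\,\partial_iU,\qquad Y_i=\Gr_\Omega(\bar VZ_i)\in H .$$
By \eqref{wup}, $|Z_i|\le C$. Since $-\Delta Z_i=VZ_i$ in $B$, we have $\Gr_B(VZ_i)=Z_i-p\delta w'(0)x_i$. So \eqref{compare} gives $|Y_i-Z_i|\le e^{-cp}$ in $B_\rho$. It follows that $\|Y_i\|^2=\int\bar VZ_iY_i\le C$.

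Next, $LY_i=\Gr_\Omega(\bar V(Z_i-Y_i))$, and $\int\bar V\varphi^2\le Cp^2\|\varphi\|^2$ by H\"older's inequality and Lemma \ref{green}(i). Hence $\|LY_i\|\le e^{-cp}$. By \eqref{beta},
$$AY_i=AZ_i+O(e^{-cp})=-\frac{p\delta\beta}d\,e_i+O(e^{-cp}),\qquad\Big|\frac{p\delta\beta}d\Big|\ge c .$$
Thus $N=\mathrm{span}\{Y_1,Y_2\}$ has dimension two, and
\begin{equation}\label{ker}
|Ay|\ge c\|y\|,\qquad\|Ly\|\le e^{-cp}\|y\|\qquad\text{for }y\in N .
\end{equation}
This proves the first assertion.

\emph{STEP 3: restriction to $X$.} Let $\Pi$ be the spectral projection of $L$ for the interval $(-\gamma,\gamma)$, and let $N_0$ be its range. For $y\in N$,
$$\|y-\Pi y\|\le\gamma^{-1}\|Ly\|\le e^{-cp}\|y\| .$$
So $\dim N_0\ge2$. By Step 1, $N_0=\Pi N$ has dimension two, and $L$ has index $m_k$ on $N_0^\perp$. Moreover \eqref{ker} holds on $N_0$, with a smaller $c$. Hence
$$T\varphi=\varphi-(A|_{N_0})^{-1}A\varphi$$
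is an isomorphism of $N_0^\perp$ onto $X$ with $\|\varphi\|\le\|T\varphi\|\le C\|\varphi\|$. For $\varphi,\psi\in N_0^\perp$ we have
$$\big|\langle\tilde LT\varphi,T\psi\rangle-\langle L\varphi,\psi\rangle\big|\le C\big(c_1p^{-k}+e^{-cp}\big)\|\varphi\|\|\psi\| .$$
If $c_1$ is small, the right hand side is at most $\frac\gamma2\|\varphi\|\|\psi\|$. Since $L|_{N_0^\perp}$ has no spectrum in $(-\gamma,\gamma)$, the lemma follows.
\end{proof}

\begin{proposition}\label{constr}
The restriction $E_p|_X$ has exactly one critical point $v$ with $\|v-W\|\le p^{-k-4}$. It satisfies
$$\|v-W\|\le e^{-cp},\qquad E_p(v)=E_p(U)+O(e^{-cp}).$$
The matrix $Dv$ is invertible, and the conclusion of Lemma \ref{linear} holds for $\tilde L=E_p''(v)$.
\end{proposition}

\begin{proof}
Let $P$ be the orthogonal projection onto $X$. By \eqref{WU} and \eqref{beta}, $|AW|\le e^{-cp}$. So $\|W-PW\|\le e^{-cp}$ by Lemma \ref{linear}. Consider the map
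$$\varphi\mapsto\varphi-(PL|_X)^{-1}P\nabla E_p(PW+\varphi),\qquad\varphi\in X,\quad\|\varphi\|\le p^{-k-4}.$$
By Lemma \ref{linear} and \eqref{n3}, its Lipschitz constant is at most $Cp^{-1/2}\le1/2$. By \eqref{n2}, the image of $0$ has norm at most $e^{-cp}$. So the map has a unique fixed point $\varphi$, and $\|\varphi\|\le e^{-cp}$. Take $v=PW+\varphi$.

The assertions on $E_p(v)$ and $E_p''(v)$ follow from Lemma \ref{nonlin}. Finally, $Dv=-\beta\Id+O(e^{-cp})$ by \eqref{WU} and \eqref{beta}.
\end{proof}

We now let the center move. Let $\Omega$ be any bounded regular domain, and let $\OO\subset\Omega$ be an open set such that
\begin{equation}\label{hyp}
\lambda_1(\Omega)\ge\sigma,\qquad\dist(\xi,\partial\Omega)\ge\sigma\ \text{ and }\ R(\xi)\le1/\sigma\quad\text{for all }\xi\in\OO .
\end{equation}
Since $R(\xi)\ge\dist(\xi,\partial\Omega)$, the domain $(\Omega-\xi)/R(\xi)$ is normalized, with $\sigma^3$ in place of $\sigma$. The change of variables
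\begin{equation}\label{scale}
u\mapsto R(\xi)^{2\ep}u\big(\xi+R(\xi)\,\cdot\,\big)
\end{equation}
preserves the equation. It multiplies norms by $R(\xi)^{2\ep}$ and energies by $R(\xi)^{4\ep}$.

We apply Proposition \ref{constr} in the rescaled domain with $d=\delta/R(\xi)$. Let $W_\xi,v_\xi\in H^1_0(\Omega)$ be the functions corresponding to $W,v$ under \eqref{scale}. Then $v_\xi$ is a critical point of $E_p$ on the kernel of
$$A_\xi\varphi=\delta\,\nabla(\eta_\delta*\varphi)(\xi),$$
and the symmetric matrix $\Theta(\xi)=\delta\,D^2(\eta_\delta*v_\xi)(\xi)$ is invertible.

The function $-\Delta W_\xi$ is a translate and dilate of $f(\bar U)$, so $W_\xi$ depends continuously on $\xi$. Hence the uniqueness in Proposition \ref{constr} gives the following property.
\begin{itemize}
\item[(U)] If $\xi$ is close to $\xi_0\in\OO$, then every critical point of $E_p|_{\ker A_\xi}$ close to $v_{\xi_0}$ coincides with $v_\xi$.
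\end{itemize}

\begin{theorem}\label{red}
Assume \eqref{hyp}. For $p\ge p_0(k,\sigma)$ the function $F(\xi)=E_p(v_\xi)$ is of class $C^3$ in $\OO$, and:
\begin{itemize}
\item[(i)] $F=R^{-4\ep}E_p(U)+O(e^{-cp})$ uniformly in $\OO$.
\item[(ii)] If $\nabla F(\xi)=0$, then $v_\xi$ solves \eqref{E}, and $m(v_\xi)-m_k$ is the number of negative eigenvalues of $D^2F(\xi)$. If $D^2F(\xi)$ is invertible, then $v_\xi$ is nondegenerate.
\item[(iii)] For fixed $\Omega$ and $\OO$, as $p\to\infty$,
$$\frac1{4\ep}\Big(\frac F{E_p(U)}-1\Big)\to-\log R\qquad\text{in }C^2_{loc}(\OO).$$
\end{itemize}
\end{theorem}

\begin{proof}
Assertion (i) follows from Proposition \ref{constr}.

\emph{STEP 1: proof of (ii).} There is $\alpha(\xi)\in\R^2$ such that
\begin{equation}\label{lagr}
\nabla E_p(v_\xi)=A_\xi^*\alpha(\xi),\qquad A_\xi v_\xi=0 .
\end{equation}
The linearization of this system in $(v,\alpha)$ is invertible, because $A_\xi$ is onto and $E_p''(v_\xi)$ is invertible on $\ker A_\xi$. The map $\xi\mapsto A_\xi$ is smooth. So, by the implicit function theorem and (U), $v_\xi$ and $\alpha(\xi)$ are $C^1$ in $\xi$.

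Write $\dot v_j=\partial v_\xi/\partial\xi_j$. Differentiating the constraint gives $A_\xi\dot v_j=-\Theta e_j$. Therefore
$$\nabla F=-\Theta\alpha ,$$
and $F$ is $C^2$. If $\nabla F(\xi)=0$, then $\alpha(\xi)=0$ and $v_\xi$ is a solution.

At such a point, \eqref{lagr} gives $E_p''(v_\xi)\dot v_i=A_\xi^*\partial_i\alpha$. Since $\Theta$ is invertible,
$$H^1_0(\Omega)=\ker A_\xi\oplus\mathrm{span}\{\dot v_1,\dot v_2\},$$
and this decomposition is orthogonal for the form $E_p''(v_\xi)$. On the first summand the form is nondegenerate and has index $m_k$. On the second one,
$$\langle E_p''(v_\xi)\dot v_i,\dot v_j\rangle=-\partial_i\alpha\cdot\Theta e_j=\partial_i\partial_jF(\xi).$$
This proves (ii).

\emph{STEP 2: $F$ is $C^3$ and $|D^3F|\le p^C$.} Fix $\xi_0\in\OO$ and a standard cutoff $\chi$, supported in $\xi_0+B_\sigma$ and equal to $1$ in $\xi_0+B_{\sigma/2}$. For small $y\in\R^2$ the map $\Psi_y(x)=x+\chi(x)y$ is a diffeomorphism of $\Omega$, and
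$$A_{\xi_0+y}(\varphi\circ\Psi_y^{-1})=A_{\xi_0}\varphi .$$
Put
\begin{align*}
\tilde E(y,\varphi)&=E_p(\varphi\circ\Psi_y^{-1})\\
&=\int_\Omega\Big(\frac12|(D\Psi_y)^{-T}\nabla\varphi|^2-\frac{|\varphi|^{p+1}}{p+1}\Big)\det D\Psi_y\,dx .
\end{align*}
This functional is $C^4$. By Lemma \ref{nonlin}, $\|v_{\xi_0}\|$ and $\|v_{\xi_0}\|_{p+1}^{p+1}$ are bounded. So H\"older's inequality and Lemma \ref{green}(i) bound all derivatives of $\tilde E$ of order at most four at $(0,v_{\xi_0})$ by $p^C$. Its Hessian in $\varphi$ on the fixed space $\ker A_{\xi_0}$ has an inverse of norm at most $Cp^k$.

The implicit function theorem gives a $C^3$ family $\varphi_y$ of critical points of $\tilde E(y,\cdot)$ on $\ker A_{\xi_0}$, with $\varphi_0=v_{\xi_0}$. Differentiating the critical point equation three times, we see that the derivatives of $\varphi_y$ of order at most three at $y=0$ are bounded by $p^C$. By (U), $\varphi_y\circ\Psi_y^{-1}=v_{\xi_0+y}$. Hence $F(\xi_0+y)=\tilde E(y,\varphi_y)$, and the claim follows.

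\emph{STEP 3: proof of (iii).} Let $g=F-R^{-4\ep}E_p(U)$. The function $R$ is smooth and positive, so $|g|\le e^{-cp}$ and $|D^3g|\le p^C$ locally in $\OO$. Taylor's formula with step $e^{-cp/3}$ shows that $\nabla g$ and $D^2g$ are exponentially small on compact sets. To conclude, recall that $E_p(U)\ge c/p$, and note that $(R^{-4\ep}-1)/(4\ep)\to-\log R$ in $C^2_{loc}$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{second} and \ref{third}}\label{sec4}

We first describe the nodal set of the solutions given by Theorem \ref{red}.

\begin{lemma}\label{nodal}
Assume \eqref{hyp} and let $p\ge p_0(k,\sigma)$. If $v_\xi$ solves \eqref{E}, then it has $k$ nested nodal domains around $\xi$, and its nodal set lies within distance $\rho R(\xi)$ of $\xi$.
\end{lemma}

\begin{proof}
We work in the normalized domain, with the function $v$ of Proposition \ref{constr}. Since $f(v)\in L^s$ for every $s\in[1,\infty)$ and $\Omega$ is regular, $v=\Gr_\Omega f(v)$ belongs to $C^2(\Omega)\cap C(\overline\Omega)$ and vanishes on $\partial\Omega$. We have $v-W=\Gr_\Omega(f(v)-f(\bar U))$. So Lemma \ref{green}(ii) and \eqref{n1} give $\|v-W\|_\infty\le e^{-cp}$. By \eqref{WU},
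\begin{equation}\label{vU}
|v-U|\le e^{-cp}\ \text{ in }\overline{B_\rho},\qquad|v|\le1/2\ \text{ in }\Omega\setminus B_\rho .
\end{equation}

\emph{Outside $B_\rho$.} By \eqref{wlow} and \eqref{rho}, $v>0$ on $\partial B_\rho$. Hence $\varphi=\min\{v,0\}\chi_{\Omega\setminus B_\rho}$ belongs to $H$. Testing the equation with $\varphi$ gives
$$\|\varphi\|^2=\int|\varphi|^{p+1}\le2^{1-p}\lambda_1(\Omega)^{-1}\|\varphi\|^2 .$$
So $\varphi=0$. By the strong maximum principle, $v>0$ in $\Omega\setminus B_\rho$.

\emph{Inside $B_\rho$.} We use the coordinates $(t,\theta)$, with $t=\log|x|$. By \eqref{wlow} and \eqref{vU}, $v$ has the strict sign of $U$ outside the annuli $\{|t-z_j|<1\}$, $1\le j\le k-1$.

In $\{|t-z_j|\le2\}$ both $|U|$ and $|v|$ are at most $1/2$, by \eqref{wup} and \eqref{vU}. So $|(\partial_t^2+\partial_\theta^2)(v-U)|\le2^{1-p}$ there. Interior gradient estimates give $|\partial_t(v-U)|\le e^{-cp}$ for $|t-z_j|\le1$. By \eqref{wlow}, $\partial_tv\ne0$ in this annulus, and $v$ has opposite signs on its two boundary circles. Thus the zero set of $v$ in the annulus is a closed $C^1$ graph $t=t(\theta)$, across which $v$ changes sign.
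\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first note that $R(\xi)\to0$ as $\xi\to y_0\in\partial\Omega$. Indeed, if $|\xi-y_0|<s$, the boundary values of $h(\cdot,\xi)$ are at most $\log(|\cdot-y_0|+s)$. As $y_0$ is regular, $\limsup_{\xi\to y_0}h(\xi,\xi)\le\log s$ for every $s>0$.

So $R$ attains its maximum, and after a dilation we may assume $\max_\Omega R=1$. The set $\OO=\{R>1/4\}$ is relatively compact in $\Omega$. Hence \eqref{hyp} holds for some $\sigma$.

Let $\xi_p$ be a minimum point of $F$ on the compact set $\{R\ge1/2\}$. We compare $\xi_p$ with a maximum point of $R$. By Theorem \ref{red}(i) and $E_p(U)\ge c/p$,
$$R(\xi_p)^{-4\ep}\le1+e^{-cp},\qquad\text{and so}\qquad R(\xi_p)\ge1-e^{-cp}.$$
Thus, for $p\ge p_0(k,\sigma)$, the point $\xi_p$ is an interior minimum of $F$. By Theorem \ref{red}(ii), $u_p=v_{\xi_p}$ solves \eqref{E} and $m(u_p)=m_k$. Lemma \ref{nodal} gives the nodal structure and the bound on the nodal set. The limit of the energy follows from Theorem \ref{red}(i) and Proposition \ref{radial}(iv). This proves the existence statement, (i) and (ii).

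For (iii) we show that $\sigma=1/16$ works for every simply connected $\Omega$. Let $\Phi:B\to\Omega$ be a conformal map. Then $R(\Phi(z))=|\Phi'(z)|(1-|z|^2)$, and Koebe's one-quarter theorem gives
$$\dist(\xi,\partial\Omega)\ge R(\xi)/4\ge1/16\qquad\text{for }\xi\in\OO .$$
The positive function $\omega=(1-|z|^2)^{1/2}$ satisfies $-\Delta\omega\ge(1-|z|^2)^{-2}\omega$ in $B$. Hence $\int_B(1-|z|^2)^{-2}\varphi^2\le\int_B|\nabla\varphi|^2$ for $\varphi\in H^1_0(B)$. By conformal invariance,
$$\int_\Omega R^{-2}\varphi^2\le\int_\Omega|\nabla\varphi|^2\qquad\text{for }\varphi\in H^1_0(\Omega).$$
Since $R\le1$, this gives $\lambda_1(\Omega)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(a) Let $\OO$ be a small disc centered at $\xi_0$. By Theorem \ref{red}(iii), for large $p$ the function $F$ has a critical point $\xi_p\to\xi_0$. The matrix $D^2F(\xi_p)$ is invertible and has as many negative eigenvalues as $-D^2R(\xi_0)$, namely $\iota$. Now apply Theorem \ref{red}(ii) and Lemma \ref{nodal}.

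(b) Let $\OO$ be a small disc centered at $0$. For $g\in G$ we have $W_{g\xi}=W_\xi\circ g^{-1}$ and $A_{g\xi}(\varphi\circ g^{-1})=gA_\xi\varphi$. By the uniqueness in Proposition \ref{constr}, $v_{g\xi}=v_\xi\circ g^{-1}$. So $v_0$ and $F$ are $G$-symmetric. The vector $\nabla F(0)$ is fixed by a nontrivial rotation, hence it vanishes. We conclude by Theorem \ref{red}(ii) and Lemma \ref{nodal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Suppose that $p_n\to1$ and that $u_n$ are sign changing solutions, with $m(u_n)\le m$, whose nodal lines do not touch $\partial\Omega$. We may assume that $u_n>0$ near $\partial\Omega$. Put $\Lambda_n=\|u_n\|_\infty^{p_n-1}$ and $v_n=u_n/\|u_n\|_\infty$. After odd reflections across the sides,
$$-\Delta v_n=\Lambda_n|v_n|^{p_n-1}v_n\quad\text{in }\R^2,\qquad|v_n|\le1 .$$
Testing in $\Omega$ with the positive and negative parts of $v_n$ shows that $\Lambda_n\ge\lambda_2(\Omega)$. Below we pass to subsequences when needed.

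\emph{Case 1: $\Lambda_n\to\infty$.} Choose $x_n\in\Omega$ with $|v_n(x_n)|=1$. The functions $\tilde v_n(x)=v_n(x_n+\Lambda_n^{-1/2}x)$ converge in $C^1_{loc}(\R^2)$ to a solution of $-\Delta\tilde v=\tilde v$ with $|\tilde v(0)|=1$. Since $\tilde v$ is analytic, it is nonzero almost everywhere. Hence $p_n|\tilde v_n|^{p_n-1}\to1$ boundedly and almost everywhere.

There is an open quadrant each of whose compact subsets lies in $\Lambda_n^{1/2}(\Omega-x_n)$ for large $n$. In it we choose $m+1$ disjoint closed discs with first Dirichlet eigenvalue less than $1$. For large $n$, the form
$$\int|\nabla\varphi|^2-p_n|\tilde v_n|^{p_n-1}\varphi^2$$
is negative definite on the span of their first eigenfunctions. So $m(u_n)\ge m+1$, a contradiction.

\emph{Case 2: $\Lambda_n\to\Lambda<\infty$.} Then $v_n$ converges in $C^1(\overline\Omega)$ to a Dirichlet eigenfunction $v$ with eigenvalue $\Lambda\ge\lambda_2(\Omega)$. The inner normal derivative of $v$ is nonnegative on every side. Since $l_1^2/l_2^2$ is irrational, all eigenvalues are simple. So $v$ is a nonzero multiple of
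$$\sin(i\pi x_1/l_1)\sin(j\pi x_2/l_2),\qquad(i,j)\ne(1,1).$$
The normal derivative of this function changes sign along one of the sides, again a contradiction.
\end{proof}

\end{document}
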